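\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\Tor}{\operatorname{Tor}\nolimits}
\newcommand{\rad}{\operatorname{rad}\nolimits}
\newcommand{\gldim}{\operatorname{gldim}\nolimits}
\newcommand{\hgt}{\operatorname{ht}\nolimits}
\newcommand{\rrad}{\mathfrak{r}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bN}{{\mathbb N}}
\renewcommand{\L}{\Lambda}
\newcommand{\sh}[1]{\langle #1\rangle}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\newtheorem*{remark*}{Remark}

\begin{document}

\title{The Ext algebra and a duality for $\delta$-Koszul algebras}
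\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the degrees which can occur in a pure minimal resolution of the simple modules over a graded algebra. When the global dimension is infinite and the Ext algebra is finitely generated, we prove that the degrees of the differentials eventually repeat in a palindromic pattern and are all multiples of the smallest one in that pattern. No Gorenstein or noetherian hypothesis is needed. This gives the complete list of degree functions for which the Ext algebra is generated in degrees $0, 1, 2$ and $3$. For a finite-dimensional algebra the degrees of the differentials are eventually periodic even if the Ext algebra is not finitely generated. In finite global dimension, by contrast, every superadditive function occurs after a shift of the index by one.
\end{abstract}

\maketitle

\section*{Introduction}

In this paper we show that the minimal resolution over a $\delta$-Koszul algebra of infinite global dimension is constrained by a duality and by a divisibility property. The class of $\delta$-Koszul algebras, due to Green and Marcos (\cite{GM}), contains the Koszul algebras, Berger's $D$-Koszul algebras (\cite{Ber}), the piecewise-Koszul algebras (\cite{LHL}) and the $(D,A)$-stacked algebras (\cite{GS2}, \cite{LS}). The duality is the one which would be expected over a self-injective algebra, but it holds for the whole class, including its infinite-dimensional members.

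Let $K$ be a field and let $\L = K\cQ/I$, where $\cQ$ is a finite quiver and $I$ is an ideal generated by length homogeneous elements of length at least $2$. Write $\L = \L_0 \oplus \L_1 \oplus \cdots$ for the length grading and $\rrad = \L_{\geqslant 1}$. Let $P^\bullet$ be the minimal graded projective resolution of the right module $\L_0$, and let $E = \bigoplus_{n\geqslant 0} \Ext^n_\L(\L_0,\L_0)$ be the Ext algebra. We call $\L$ pure if each non-zero $P^n$ is generated in a single degree $\delta(n)$. A pure algebra is $\delta$-Koszul if $E$ is finitely generated.

Green and Marcos asked which functions $\delta$ arise from pure algebras, and which arise from $\delta$-Koszul algebras. L\"u (\cite{Lu}) gave a family of examples which shows that there is no uniform bound on the degrees of the generators of $E$. For monomial algebras the answer is known: Green and Snashall proved that a finite-dimensional monomial $\delta$-Koszul algebra of infinite global dimension is $(D,A)$-stacked (\cite[Theorem 3.6]{GS1}), and that $A$ then divides $D$ (\cite[Proposition 3.3]{GS2}). Leader and Snashall (\cite{LS}) asked whether this characterisation extends beyond the monomial case, and what can be said about finite-dimensional pure algebras in general. The periodic algebras of Brenner, Butler and King (\cite{BBK}) show that it does not extend word for word. Our main result is a replacement for it which applies to every $\delta$-Koszul algebra.

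To state it, let $\L$ be $\delta$-Koszul of infinite global dimension. Then $\delta(n)/n$ takes a maximum value, say at $n = p$, and the degrees $\delta(n)-\delta(n-1)$ of the differentials have period $p$ for large $n$. Let $a_1, \dots, a_p$ be one such period, starting at an index $n \equiv 1 \pmod p$. We prove that
$$a_i = a_{p-i} \ \ \mbox{ for } 0 < i < p \qquad \mbox{ and } \qquad a_1 \mbox{ divides } a_i \ \ \mbox{ for all } i.$$

We begin in Section~\ref{sec:pure} with examples and the basic inequality satisfied by $\delta$. In Section~\ref{sec:per} we show that the degrees of the differentials are eventually periodic for every finite-dimensional pure algebra, and that $\delta$ tells us whether $E$ is finitely generated (Theorem~\ref{thm:per}). The divisibility property is Theorem~\ref{thm:div}; it implies that $A$ divides $D$ for every $(D,A)$-stacked algebra of infinite global dimension. Section~\ref{sec:dual} contains the duality, Theorem~\ref{thm:dual}. In Section~\ref{sec:three} we combine the two to answer the second question of Green and Marcos completely when the global dimension is infinite and $E$ is generated in degrees $0,1,2$ and $3$ (Theorem~\ref{thm:three}). The last section concerns finite global dimension, where neither constraint survives: Theorem~\ref{thm:real} constructs pure algebras for a large class of prescribed functions $\delta$. We do not obtain a list of all degree functions, and we finish by stating what remains open.

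\bigskip

We do not assume that $\L$ is finite-dimensional unless this is stated. Paths are composed from left to right. By a $\L$-module we mean a graded right module $M$ with each $M_y$ finite-dimensional and $M_y = 0$ for $y \ll 0$; syzygies $\Omega^nM$ are taken in the minimal resolution. The module $M\sh{b}$ has $M\sh{b}_y = M_{y-b}$, and $[n]$ is the shift of complexes. For a module or complex $X$ we write
$$\Ext^n(X)_y = \Hom(X, \L_0\sh{y}[n]),$$
with morphisms taken in the derived category of graded modules. Omitting an index means taking the direct sum over it. Thus $E^n = \Ext^n(\L_0)$, and $\Ext(X)$ is a left $E$-module by composition. We refer to $y$ as the degree and to $n$ as the homological degree, except that, as usual, the degrees in which $E$ is generated are homological degrees.

\section{Algebras with a pure resolution}\label{sec:pure}

In this section we fix terminology, recall the known examples, and record the elementary facts which are used throughout.

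\begin{defin}
The algebra $\L$ is \emph{pure} if, for $0 \leqslant n \leqslant \gldim\L$, the module $P^n$ is generated in a single degree $\delta(n)$. We call $\delta$ the \emph{degree function} of $\L$. If in addition $E$ is a finitely generated algebra, then $\L$ is \emph{$\delta$-Koszul}.
\end{defin}

Pure algebras are called $\delta$-resolution determined in \cite{GM}. For a pure algebra, $E^n$ is finite-dimensional and lies in degree $\delta(n)$. The function $\delta$ is strictly increasing, with $\delta(0) = 0$ and, if $\gldim\L \geqslant 1$, with $\delta(1) = 1$. Since $\Tor^\L(\L_0,\L_0)$ can be computed on either side, the minimal resolution of $\L_0$ as a left module has the same degrees.

\begin{example}\label{ex:known}
(a) Following \cite{LS}, we say that $\L$ is $(D,A)$-stacked if it is pure with $\delta(2k) = kD$ and $\delta(2k+1) = kD+A$ for $k \geqslant 1$, whenever these are defined. (In \cite{LS} the algebra is also taken to be finite-dimensional.) The case $A = 1$ gives the $D$-Koszul algebras.

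Suppose that $D = NA$ with $N \geqslant 2$. Let $\cQ$ be an oriented cycle with arrows $\alpha_1, \dots, \alpha_A$, put $c = \alpha_1\cdots\alpha_A$ and let $I = \langle c^N\rangle$. The simple module at the start of $\alpha_1$ has a resolution whose differentials are given by the paths
$$\alpha_1,\quad \alpha_2\cdots\alpha_Ac^{N-1},\quad c,\quad c^{N-1},\quad c,\quad c^{N-1}, \quad \dots$$
and the other simple modules have projective dimension $1$. So this algebra is $(D,A)$-stacked of infinite global dimension. It is a stretched algebra in the sense of \cite{JS}.

(b) Let $h \geqslant 4$ and let $\L$ be the preprojective algebra of type ${\mathbb A}_{h-1}$. By \cite{BBK}, the modules $P^0, P^1, P^2$ are generated in degrees $0,1,2$ and $\Omega^3\L_0 \cong \L_0\sh{h}$. Hence $\delta(3k+i) = kh+i$ for $k \geqslant 0$ and $0 \leqslant i \leqslant 2$.

(c) The algebras of \cite{Lu} have $\delta(kp+i) = k(p+1)+i$ for $k \geqslant 0$ and $0 \leqslant i < p$, where $p \geqslant 3$ is arbitrary.
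\end{example}

\begin{lem}\label{lem:low}
Let $\L$ be pure and let $M$ be a module which is zero in degrees less than $b$. If $\Ext^n(M)_y \neq 0$ then $y \geqslant b + \delta(n)$.
\end{lem}

\begin{proof}
The minimal resolution of $M_{>y}$ is generated in degrees greater than $y$, so $\Ext^n(M)_y = \Ext^n(M/M_{>y})_y$. The module $M/M_{>y}$ has a finite filtration whose factors are the semisimple modules $M_c$ for $b \leqslant c \leqslant y$, and $\Ext^n(M_c)$ lies in degree $c + \delta(n)$.
\end{proof}

The statement about products in the next result is \cite[Proposition 3.6]{GMMZ}. We include the short proof.

\begin{prop}\label{prop:super}
Let $\L$ be pure and let $i + j \leqslant \gldim\L$. Then $\delta(i+j) \geqslant \delta(i)+\delta(j)$. If equality holds then $E^jE^i = E^{i+j}$, and otherwise $E^jE^i = 0$.
\end{prop}

\begin{proof}
The module $M = \Omega^i\L_0$ is generated in degree $\delta(i)$ and $\Ext^j(M) = E^{i+j} \neq 0$, so Lemma~\ref{lem:low} gives the inequality. The same lemma shows that $\Ext^j(M\rrad)$ vanishes in degree $\delta(i)+\delta(j)$. So, if equality holds, the map $\Ext^j(M/M\rrad) \to \Ext^j(M)$ is onto, and its image is $E^jE^i$. If equality fails, then $E^{i+j}$ is zero in the degree in which $E^jE^i$ lies.
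\end{proof}

A function which satisfies the inequality of Proposition~\ref{prop:super}, whenever its terms are defined, is called \emph{superadditive}.

\section{Periodicity and finite generation of the Ext algebra}\label{sec:per}

In this section we show that the degree function is eventually periodic, in the following sense, both for $\delta$-Koszul algebras and for finite-dimensional pure algebras.

\begin{defin}
A function $\delta\colon \bN \to \bN$ is \emph{eventually periodic} if there are $p, d \geqslant 1$ with $\delta(n+p) = \delta(n)+d$ for all large $n$. The associated \emph{stable degree function} is the function $\mu\colon\bZ \to \bZ$ which agrees with $\delta$ for large $n$ and satisfies $\mu(n+p) = \mu(n)+d$ for all $n \in \bZ$. It does not depend on the choice of $p$ and $d$.
\end{defin}

We need the following variant of the criterion for finite generation in \cite[Theorem 3.6]{GM}.

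\begin{prop}\label{prop:fg}
Let $\L$ be pure of infinite global dimension. Then $E$ is finitely generated if and only if $\delta(n)/n$, for $n \geqslant 1$, takes a maximum value. If the maximum is taken at $p$ and $d = \delta(p)$, then $\delta(kp) = kd$ for all $k \geqslant 0$, and $\delta(n+p) = \delta(n)+d$ for all large $n$.
\end{prop}

\begin{proof}
Suppose that $E$ is generated in degrees at most $N$. For $n \geqslant 1$, the space $E^n$ contains a non-zero product of elements of homological degrees $n_1, \dots, n_r$ with $1 \leqslant n_i \leqslant N$. Then $\delta(n) = \sum\delta(n_i)$, so $\delta(n)/n$ is at most the largest of $\delta(1)/1, \dots, \delta(N)/N$.

Conversely, suppose that the maximum is taken at $p$. The integers $\gamma(n) = dn - p\delta(n)$ are non-negative, $\gamma(0) = 0$, and $\gamma(n+p) \leqslant \gamma(n)$ by Proposition~\ref{prop:super}. So $\gamma(kp) = 0$ for all $k$, and $\gamma(n+p) = \gamma(n)$ for large $n$. These are the two stated equalities. By Proposition~\ref{prop:super} again, $E^{n+p} = E^pE^n$ for large $n$, so $E$ is finitely generated.
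\end{proof}

In particular, a $\delta$-Koszul algebra of infinite global dimension has a stable degree function $\mu$, and $\mu(0) = 0$.

\begin{thm}\label{thm:per}
Let $\L$ be a finite-dimensional pure algebra of infinite global dimension. Then:
\begin{enumerate}[(i)]
\item the degree function $\delta$ is eventually periodic;
\item the series $\sum_n (\dim_K E^n)\,t^n$ is a rational function;
\item the algebra $E$ is finitely generated if and only if $\mu(0) = 0$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $C(t)$ be the matrix whose $(u,v)$-entry is $\sum_y \dim_K(e_u\L_ye_v)\,t^y$, where the $e_u$ are the vertex idempotents. Let $B_n$ be the matrix whose $(u,v)$-entry is the multiplicity of $e_v\L\sh{\delta(n)}$ in the $n$th term of the minimal resolution of the simple module at $u$. Exactness of the resolution gives
$$\sum_{n \geqslant 0} (-1)^nB_n\,t^{\delta(n)} = C(t)^{-1}.$$
The entries of $C(t)$ are polynomials. Adding up all the entries on each side, we find that $f(t) = \sum_n (-1)^n(\dim_K E^n)\,t^{\delta(n)}$ is a rational function. Since $\delta$ is injective, the exponents which occur in $f(t)$ are exactly the values of $\delta$.

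The Skolem--Mahler--Lech theorem (\cite{Lech}) states that, in characteristic zero, the set of indices at which the coefficients of a rational power series vanish is the union of a finite set and finitely many arithmetic progressions. So there are $d$ and $y_0$ such that an integer $y \geqslant y_0$ is a value of $\delta$ if and only if $y+d$ is. Let $p$ be the number of values of $\delta$ in $[y_0, y_0+d)$. Then $\delta(n+p) = \delta(n)+d$ whenever $\delta(n) \geqslant y_0$, which proves (i).

By doubling $p$ and $d$ we may assume that $p$ is even. For $n$ large, the sequence $(\dim_K E^{n+kp})_{k \geqslant 0}$ is, up to sign, the sequence of coefficients of $f(t)$ along an arithmetic progression. Its generating function is therefore rational, and (ii) follows.

For (iii), one implication was noted above. Suppose that $\mu(0) = 0$, so that $\delta(kp) = kd$ for large $k$. For each $n \geqslant 1$ and large $k$, superadditivity gives $\delta(n)/n \leqslant \delta(kpn)/(kpn) = d/p$. So $\delta(n)/n$ takes a maximum value and Proposition~\ref{prop:fg} applies.
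\end{proof}

\begin{example}
(a) Let $\cQ$ have arrows $\alpha\colon 1 \to 2$ and $\beta\colon 2 \to 1$, and let $I = \langle\alpha\beta\alpha\rangle$. The simple module at $2$ has projective dimension $1$, and the differentials for the simple module at $1$ are given by $\alpha, \beta\alpha, \beta\alpha, \dots$. So $\delta(n) = 2n-1$ for $n \geqslant 1$. Here $\mu(0) = -1$ and $E$ is not finitely generated. Monomial examples of this kind are studied in \cite{GS1}.

(b) Theorem~\ref{thm:per}(i) fails for infinite-dimensional algebras. In characteristic zero, the enveloping algebra of the positive part of the affine Lie algebra $\widehat{\mathfrak{sl}}_2$ is pure with $\delta(n) = n^2$, by \cite{GL}.
\end{example}

\section{Divisibility of the degrees}\label{sec:div}

In this section we extend the divisibility result of Green and Snashall to all $\delta$-Koszul algebras. The method is to follow a non-zero class while repeatedly taking the radical of a module and then a syzygy. The first result also applies in finite global dimension.

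\begin{prop}\label{prop:walk}
Let $\L$ be pure. Suppose that the degree function extends to a function $\delta\colon\bN\to\bN$ with $\delta(kp) = kd$ for all $k \geqslant 0$ and $\delta(n+p) = \delta(n)+d$ for all $n \geqslant p$. Put $A = \delta(p+1)-d$. Let $i, n \geqslant p$ with $E^{i+n} \neq 0$, and let $c = \delta(i+n)-\delta(i)-\delta(n)$. If $A$ does not divide $c$, then $n < (\lfloor c/A\rfloor+2)p$.
\end{prop}

\begin{proof}
We have $A \geqslant 1$ and $c \geqslant 0$ by Proposition~\ref{prop:super}. Put $r = \lfloor c/A\rfloor+1$ and suppose that $n \geqslant (r+1)p$. Let $y = \delta(i+n)$ and $b_j = \delta(i)+j(d+A)$. Then
\begin{equation}\label{eq:excess}
y - b_j - \delta(n-jp) = c - jA \neq 0 \qquad\mbox{ for } 0 \leqslant j \leqslant r.
\end{equation}
Define $M_0 = \Omega^i\L_0$ and $M_{j+1} = \Omega^p(M_j\rrad)$. We claim, for $0 \leqslant j \leqslant r$, that
\begin{enumerate}[(a)]
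\item $\Ext^{kp}(M_j)$ lies in degree $b_j+kd$ for all $k \geqslant 0$, and
\item $\Ext^{n-jp}(M_j)_y \neq 0$.
\end{enumerate}
Both are clear for $j = 0$. Assume that they hold for some $j < r$. By (a), $M_j$ is generated in degree $b_j$. By Lemma~\ref{lem:low}, $\Ext^{kp}(M_j\rrad)$ lies in degrees greater than $b_j+kd$, so the map $\Ext^{kp}(M_j) \to \Ext^{kp}(M_j\rrad)$ is zero. Hence $\Ext^{kp}(M_j\rrad)$ embeds in $\Ext^{kp+1}(M_j/M_j\rrad)$, which for $k \geqslant 1$ lies in degree $b_j+kd+A$. This gives (a) for $j+1$.

By \eqref{eq:excess}, $\Ext^{n-jp}(M_j/M_j\rrad)_y = 0$. So $\Ext^{n-jp}(M_j)_y$ embeds in $\Ext^{n-jp}(M_j\rrad)_y = \Ext^{n-(j+1)p}(M_{j+1})_y$, which gives (b) for $j+1$.

Now take $j = r$. By (a), (b) and Lemma~\ref{lem:low} we have $y \geqslant b_r+\delta(n-rp)$. This contradicts \eqref{eq:excess}, since $c-rA < 0$.
\end{proof}

\begin{thm}\label{thm:div}
Let $\L$ be a $\delta$-Koszul algebra of infinite global dimension, with stable degree function $\mu$. Then $\mu(1)$ divides $\mu(n)$ for all $n \in \bZ$.
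\end{thm}

\begin{proof}
Take $p$ as in Proposition~\ref{prop:fg}, and replace it by a multiple so that $\delta(n) = \mu(n)$ for $n \geqslant p$. Then Proposition~\ref{prop:walk} applies with $A = \mu(1)$. For $i \geqslant p$ and $n = kp+1$ with $k \geqslant 1$, we have $c = \mu(i+1)-\mu(i)-A$, which is independent of $k$. Taking $k$ large shows that $A$ divides $c$. So $A$ divides all the differences $\mu(i+1)-\mu(i)$, and $\mu(0) = 0$.
\end{proof}

\begin{cor}\label{cor:stacked}
Let $\L$ be a $(D,A)$-stacked algebra where $A$ does not divide $D$. Then $\gldim\L \leqslant 2\lfloor D/A\rfloor+3$.
\end{cor}

\begin{proof}
Let $k = \lfloor D/A\rfloor+1$ and suppose that $E^{2k+2} \neq 0$. Then $\delta(4) > \delta(3)$, so $D > A$ and $k \geqslant 2$. Apply Proposition~\ref{prop:walk} with $p = 2$, $i = 3$ and $n = 2k-1$. Here $c = D-2A$, so we obtain $2k-1 < 2(k-1)$, a contradiction.
\end{proof}

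\section{Duality for $\delta$-Koszul algebras}\label{sec:dual}

In this section we prove that $\mu(n)+\mu(-1-n)$ is constant. We sort the degrees into residue classes and neglect torsion over a Veronese subalgebra of $E$, in the spirit of \cite{AZ}. We then show that a certain number of consecutive residue classes is enough to detect every complex. The final step is modelled on the description of a Serre functor by mutation of a semiorthogonal decomposition (\cite{BK}), although no result from that theory is needed.

Throughout the section, $\L$ is $\delta$-Koszul of infinite global dimension. Take $p$ as in Proposition~\ref{prop:fg}, and replace it by a multiple so that $p \geqslant 2$ and $\delta(n) = \mu(n)$ for all $n \geqslant p-1$. Put
$$d = \delta(p), \qquad L = -\mu(-1) = d-\delta(p-1),$$
so that $1 \leqslant L < d$. We have $\delta(kp-1) = kd-L$ and $\delta(kp) = kd$ for all $k \geqslant 1$, and $\delta$ is increasing. Hence
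\begin{equation}\label{eq:gap}
E_y = 0 \quad\mbox{ if } y \equiv -1, -2, \dots, -(L-1) \pmod d.
\end{equation}
Let $Z = \bigoplus_{k\geqslant 0}Z_k$ where $Z_k = E^{kp}$. This subalgebra is the part of $E$ in degrees divisible by $d$, and $Z_0 = E^0$ is a product of copies of $K$. By Proposition~\ref{prop:super},
\begin{equation}\label{eq:prod}
Z_k = (Z_1)^k \quad\mbox{ and }\quad Z_kE^n = E^{n+kp} \qquad\mbox{ for } k \geqslant 1,\ n \geqslant p-1.
\end{equation}
Unadorned tensor products are over $E^0$.

A bigraded left $Z$-module is \emph{torsion} if each element is annihilated by some $Z_k$, or equivalently, if it is the union of its finite-dimensional bigraded submodules. Torsion modules are closed under subquotients, extensions and filtered colimits.

The first result adapts the argument by which the even part of the Ext algebra of a $D$-Koszul algebra is shown to be Koszul in \cite[Theorem 6.1]{GMMZ}; Veronese subalgebras of $E$ are also considered in \cite{GM}.

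\begin{prop}\label{prop:tor}
For each $i \geqslant 0$, the space $\Tor_i^Z(E,Z_0)$ is finite-dimensional. Hence, if $N$ is a torsion $Z$-module, then $\Tor_i^Z(E,N)$ is torsion for the left action of $Z$ on $E$.
\end{prop}

\begin{proof}
Put $M_1 = \Omega^p\L_0$ and $M_{i+1} = \Omega^{p-1}(M_i\rrad)$ for $i \geqslant 1$. Let $W_0 = E^0$ and $W_i = \Ext^0(M_i)$, so that $\Ext(M_i/M_i\rrad) = E\otimes W_i$.

We claim that $\Ext^n(M_i)$ lies in degree $id+\mu(n)$ for all $n \geqslant 0$. This holds for $i = 1$. If it holds for $i$, then $M_i$ is generated in degree $id$. For $n \geqslant p-1$ we have $\mu(n) = \delta(n)$, so Lemma~\ref{lem:low} shows that the map $\Ext^n(M_i) \to \Ext^n(M_i\rrad)$ is zero. Thus there are exact sequences
\begin{equation}\label{eq:ses}
0 \to \Ext^{n-p}(M_{i+1}) \to E^n\otimes W_i \to \Ext^n(M_i) \to 0 \qquad\mbox{ for } n \geqslant p,
\end{equation}
and these give the claim for $i+1$. In particular each $W_i$ is finite-dimensional.

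The maps in \eqref{eq:ses} are compatible with the left action of $E$, as is the isomorphism $\Ext^{n-p}(M_1) \cong E^n\otimes W_0$ for $n \geqslant p$. Composing them gives a complex
$$\cdots \to E\otimes W_2 \to E\otimes W_1 \to E\otimes W_0$$
of left $E$-modules, whose differentials map $W_{i+1}$ into $Z_1\otimes W_i$. By \eqref{eq:ses}, this complex is exact at $E^n\otimes W_i$ whenever $n \geqslant 2p$. By \eqref{eq:ses} and the equalities $E^0\otimes W_i = \Ext^0(M_i)$, the subcomplex $Z\otimes W_\bullet$ is a projective resolution of $Z_0$. So $\Tor_i^Z(E,Z_0)$ is a subquotient of $\bigoplus_{n<2p}E^n\otimes W_i$, which proves the first statement.

A finite-dimensional bigraded $Z$-module has a finite filtration by shifts of summands of $Z_0$. So, for $N$ torsion, $\Tor_i^Z(E,N)$ is a filtered colimit of finite-dimensional bigraded left $Z$-modules.
\end{proof}

We now pass to complexes. Let $\cD$ be the full subcategory of the derived category of graded $\L$-modules which consists of the complexes $X$ such that $\bigoplus_nH^n(X)_y$ is finite-dimensional for all $y$ and is zero for $y \ll 0$. It is a triangulated subcategory. For $B \subseteq \bZ/d\bZ$, let $\cD_B$ be the subcategory of complexes in $\cD$ which have cohomology only in degrees $y$ whose residue lies in $B$. For a residue $j$, write
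$$\Ext(X)_{[j]} = \bigoplus_{y \equiv j}\Ext(X)_y.$$
This is a $Z$-submodule of $\Ext(X)$. Let $G \subseteq \bZ/d\bZ$ be the set of residues of $-1, \dots, -(L-1)$, which is empty if $L = 1$.

\begin{lem}\label{lem:D}
Let $X \in \cD$ and $B \subseteq \bZ/d\bZ$.
\begin{enumerate}[(i)]
\item There is a triangle $X' \to X \to Y \to X'[1]$ in $\cD$ with $Y \in \cD_B$ and $\Ext(X')_{[j]} = 0$ for all $j \in B$.
\item Each $\Ext(X)_y$ is finite-dimensional. If $X \neq 0$, then the lowest degree in which $\Ext(X)$ is non-zero is the lowest degree in which $X$ has cohomology.
\item If $X \in \cD_B$ and $j-B \subseteq G$, then $\Ext(X)_{[j]} = 0$.
\item If $X \in \cD_B$ and $y$ is an integer with $B-y \subseteq G$, then $\Hom(\L_0\sh{y},X[n]) = 0$ for all $n$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $X \neq 0$ and that the terms of $X$ vanish below the lowest degree $c$ in which $X$ has cohomology.

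We build $X'$ as a complex of projective modules by induction on $y \geqslant c$, starting from the zero complex. At stage $y$, the cone of the map to $X$ constructed so far has finite-dimensional cohomology in degree $y$. If the residue of $y$ is not in $B$, we adjoin finitely many generators of degree $y$ to kill this cohomology; otherwise we do nothing. This does not change the complex in degrees less than $y$. The union $X'$ is homotopically projective, lies in $\cD$, and has no generators in degrees with residue in $B$. The cone of $X' \to X$ lies in $\cD_B$. This proves (i).

Taking $B = \emptyset$ shows that $\Ext(X)_y$ is finite-dimensional, and is zero for $y < c$. Applying this to $X_{>y}$ gives $\Ext(X)_y = \Ext(X/X_{>y})_y$. The complex $X/X_{>y}$ has a finite filtration with factors $X_b$ for $c \leqslant b \leqslant y$. Each $X_b$ is a complex of semisimple modules, so is isomorphic in $\cD$ to a finite direct sum of shifts of simple modules in degree $b$. Taking $y = c$ completes (ii), and \eqref{eq:gap} gives (iii).

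For (iv), the same filtration and \eqref{eq:gap} show that the Hom complex from $P^\bullet\sh{y}$ to $X/X_{>b}$ is acyclic for every $b$. As $b$ varies these complexes form a tower of surjections. Its limit is therefore acyclic, and this limit is the Hom complex from $P^\bullet\sh{y}$ to $X$.
\end{proof}

\begin{prop}\label{prop:transfer}
Let $j$ be a residue and let $Y \in \cD_{\{j\}}$. If $\Ext(Y)_{[j]}$ is torsion, then $\Ext(Y)$ is torsion.
\end{prop}

\begin{proof}
Let $N = \Ext(Y)_{[j]}$ and let $Z\otimes V_\bullet$ be its minimal projective resolution over $Z$. If $N$ is zero in degrees less than $c$, then its $i$th syzygy $N_i$ is zero in degrees less than $c+id$.

We construct triangles $Y_i \to F_i \to Y_{i+1} \to Y_i[1]$ in $\cD_{\{j\}}$, with $Y_0 = Y$ and with $\Ext(Y_i)_{[j]} = N_i$. Given $Y_i$, the generators $V_i$ of $N_i$ define a morphism $Y_i \to F_i$. Here $F_i$ is a direct sum of shifts of simple modules in degrees congruent to $j$, with finitely many summands in each degree, and $\Ext(F_i) = E\otimes V_i$. The map $\Ext(F_i)_{[j]} \to \Ext(Y_i)_{[j]}$ is the projective cover $Z\otimes V_i \to N_i$. So the cone $Y_{i+1}$ has $\Ext(Y_{i+1})_{[j]} = N_{i+1}$.

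The lowest degree in which $Y_i$ has cohomology is congruent to $j$. So, by Lemma~\ref{lem:D}(ii), the whole of $\Ext(Y_i)$ vanishes in degrees less than $c+id$. It follows that $\Ext(Y)$ is the union of the increasing chain of submodules
$$\Phi_i = \ker\big(\Ext(Y) \to \Ext(Y_{i+1})\big),$$
where the map is the composite of the connecting maps and $\Phi_{-1} = 0$. The triangles form an exact couple of left $E$-modules whose first page is the complex $E\otimes V_\bullet = E\otimes_Z(Z\otimes V_\bullet)$. Hence $\Phi_i/\Phi_{i-1}$ is a subquotient of $\Tor_i^Z(E,N)$, and so is torsion by Proposition~\ref{prop:tor}. Thus $\Ext(Y)$ is torsion.
\end{proof}

The next lemma uses the resolution of $\L_0$ as a left module.

\begin{lem}\label{lem:window}
Let $X \in \cD$ and $y \in \bZ$. If $\Ext(X)_{y+i} = 0$ for $1 \leqslant i \leqslant L$, then $Z_1\cdot\Ext(X)_y = 0$.
\end{lem}

\begin{proof}
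We may assume that $y = 0$. Let $R = \L/\L_{>L}$ and let $\pi\colon R \to \L_0$ be the projection. The kernel of $\pi$ is filtered by semisimple modules in degrees $1, \dots, L$, so there are no non-zero morphisms from $X$ to any of its shifts. Hence every morphism $X \to \L_0[n]$ factors through $\pi[n]$. For $z \in Z_1$, the composite $z\pi$ lies in $\Ext^p(R)_d$, so it is enough to show that this space is zero.

Its dual is $\Tor_p^\L(R,\L_0)_d$. Let $\tilde P^\bullet$ be the minimal resolution of $\L_0$ as a left module. Then $\tilde P^p$ is generated in degree $d$ and $\tilde P^{p-1}$ is generated in degree $d-L$. So, in degree $d$, the map $R\otimes_\L\tilde P^p \to R\otimes_\L\tilde P^{p-1}$ coincides with the map $\tilde P^p \to \tilde P^{p-1}$. The kernel of the latter is contained in $\rrad\tilde P^p$, which is zero in degree $d$. Hence $\Tor_p^\L(R,\L_0)_d = 0$.
\end{proof}

\begin{prop}\label{prop:detect}
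Let $X \in \cD$. If $\Ext(X)_{[j]}$ is torsion for $L$ consecutive residues $j$, then $\Ext(X)$ is torsion.
\end{prop}

\begin{proof}
Suppose that we have torsion at the residues $j+1, \dots, j+L$. It is enough to show that $\Ext(X)_{[j]}$ is torsion, since we may then lower $j$ by one and repeat.

Put $X_0 = X$. For $1 \leqslant i \leqslant L$, let $X_i \to X_{i-1} \to Y_i \to X_i[1]$ be the triangle of Lemma~\ref{lem:D}(i) for the set $\{j+i\}$. We show by induction on $i$ that
\begin{enumerate}[(a)]
\item $\Ext(X_i)$ vanishes at the residues $j+1, \dots, j+i$, and
\item for every residue $r$, the module $\Ext(X_i)_{[r]}$ is torsion if and only if $\Ext(X)_{[r]}$ is.
\end{enumerate}
We have $\Ext(X_i)_{[j+i]} = 0$, so $\Ext(Y_i)_{[j+i]} \cong \Ext(X_{i-1})_{[j+i]}$, and this is torsion by (b) for $i-1$. By Proposition~\ref{prop:transfer}, $\Ext(Y_i)$ is torsion, and (b) follows from the long exact sequence. By Lemma~\ref{lem:D}(iii), $\Ext(Y_i)$ vanishes at the residues $j+1, \dots, j+i-1$, and (a) follows.

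By (a) and Lemma~\ref{lem:window}, $Z_1$ annihilates $\Ext(X_L)_{[j]}$. So $\Ext(X)_{[j]}$ is torsion by (b).
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:dual}
Let $\L$ be a $\delta$-Koszul algebra of infinite global dimension, with stable degree function $\mu$. Then
$$\mu(n)+\mu(-1-n) = \mu(-1) \qquad\mbox{ for all } n \in \bZ.$$
\end{thm}

\begin{proof}
Let $U = \mu(\bZ)$; this is a union of residue classes modulo $d$. We show that if $u \in U$ then $-L-u \in U$. The map $u \mapsto -L-u$ is then an order-reversing bijection of $U$ which takes $\mu(0) = 0$ to $\mu(-1) = -L$. It therefore takes $\mu(n)$ to $\mu(-1-n)$, which is the required identity.

Suppose that $u \in U$ and that $j = -L-u$ is not in $U$. Let $X = \Omega^p\L_0$. Then $\Ext(X)$ lies in degrees belonging to $U$, so $\Ext(X)_{[j]} = 0$. Let $X' \to X \to Y \to X'[1]$ be the triangle of Lemma~\ref{lem:D}(i) for the set $B$ of residues of $j+1, \dots, j+L-1$. By Lemma~\ref{lem:D}(iii), $\Ext(Y)_{[j]} = 0$. So $\Ext(X')$ vanishes at the $L$ consecutive residues $j, \dots, j+L-1$, and it is torsion by Proposition~\ref{prop:detect}. Since $\Ext^0(X)$ is finite-dimensional, there is some $k \geqslant 1$ such that $Z_k$ annihilates its image in $\Ext(X')$.

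Choose $n \geqslant p$ with $\delta(n) \equiv u \pmod d$, and let $f \in E^n$. We view $f$ as a morphism $\L_0\sh{-\delta(n)}[-n] \to \L_0$. Let $\theta\colon\L_0 \to X[p]$ be the morphism given by the first $p$ terms of $P^\bullet$. We have $-\delta(n) \equiv j+L \pmod d$, so Lemma~\ref{lem:D}(iv) shows that there are no non-zero morphisms from $\L_0\sh{-\delta(n)}$ to any shift of $Y$. Hence $\theta f$ factors through $X'[p] \to X[p]$.

Every $z \in Z_1 = E^p$ has the form $\bar z\theta$ with $\bar z \in \Ext^0(X)$. So, for $z' \in Z_k$, the product $z'zf = z'\bar z\theta f$ factors through the composite of $z'\bar z$ with $X' \to X$, and this composite is zero. Thus $Z_kZ_1E^n = 0$. By \eqref{eq:prod}, this says that $E^{n+(k+1)p} = 0$, which is impossible since $\gldim\L$ is infinite.
\end{proof}

Theorems~\ref{thm:div} and~\ref{thm:dual} give the statement in the Introduction, and a consequence for the Yoneda product.

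\begin{cor}\label{cor:pal}
Let $\L$ be a $\delta$-Koszul algebra of infinite global dimension, and let $p \geqslant 1$ be any integer at which $\delta(n)/n$ is maximal. Put $a_i = \mu(i)-\mu(i-1)$. Then:
\begin{enumerate}[(i)]
\item $a_i = a_{p-i}$ and $a_1$ divides $a_i$, for all $i$;
\item $E^iE^j = E^{i+j}$ for all large $i$ and $j$ with $i+j \equiv -1 \pmod p$.
\end{enumerate}
\end{cor}

\begin{proof}
Subtracting the identities of Theorem~\ref{thm:dual} for $n = i$ and $n = i-1$ gives $a_i = a_{-i}$, and the sequence $(a_i)$ has period $p$. The divisibility is Theorem~\ref{thm:div}. In (ii) we have $\mu(i)+\mu(j) = \mu(i+j)$ by Theorem~\ref{thm:dual} and periodicity, so Proposition~\ref{prop:super} applies.
\end{proof}

The periods $(a_1,\dots,a_p)$ in Example~\ref{ex:known} are all multiples of a sequence of the form $(1,\dots,1,a)$. The next example shows that other palindromes do occur.

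\begin{example}\label{ex:square}
Let $K$ be algebraically closed. Let $\cQ$ have nine vertices $c$, $x_i$, $y_j$ and $z_{ij}$, for $i,j \in \{1,2\}$, and twelve arrows
$$c \to x_i, \qquad x_i \to z_{ij}, \qquad z_{ij} \to y_j, \qquad y_j \to c.$$
Let $\L$ be the Jacobian algebra for the potential which is the sum of the four cycles of length $4$; self-injective algebras of this kind are studied by Herschend and Iyama in \cite{HI}. The relations have length $3$. Listing the non-zero paths shows that each indecomposable projective module has a simple socle, lying in degree $4$, and that these socles are pairwise non-isomorphic. So $\L$ is self-injective. By \cite[Theorem 3.7]{HI}, the standard complex associated with the potential is then exact, so $P^0, \dots, P^3$ are generated in degrees $0, 1, 3, 4$. The kernel of $P^3 \to P^2$ is the socle of $P^3$, which is isomorphic to $\L_0\sh{8}$. Hence $\L$ is $\delta$-Koszul with period $(1,2,1,4)$.
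\end{example}

\section{Ext algebras generated in degrees $0,1,2$ and $3$}\label{sec:three}

The Ext algebra of a $(D,A)$-stacked algebra is generated in degrees $0,1,2$ and $3$, by \cite{LS}. In this section we find all degree functions with this property in infinite global dimension. Beyond those which occur for monomial algebras, there is exactly one further family.

\begin{thm}\label{thm:three}
Let $\delta\colon\bN\to\bN$ be a function. There is a pure algebra of infinite global dimension with degree function $\delta$ whose Ext algebra is generated in degrees $0,1,2$ and $3$ if and only if one of the following holds:
\begin{enumerate}[(i)]
\item $\delta$ is the function of a $(D,A)$-stacked algebra as in Example~\ref{ex:known}(a), where $A \geqslant 1$ and $D = NA$ for some integer $N \geqslant 2$;
\item $\delta(3k+i) = kh+i$ for all $k \geqslant 0$ and $0 \leqslant i \leqslant 2$, where $h \geqslant 4$.
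\end{enumerate}
In both cases the algebra can be chosen to be finite-dimensional.
\end{thm}

\begin{proof}
The algebras of Example~\ref{ex:known}(a) and (b) have these degree functions, and Proposition~\ref{prop:super} shows that their Ext algebras are generated in degrees at most $3$.

Conversely, let $\L$ be such an algebra. Put $D = \delta(2)$ and $h = \delta(3)$, so that $D \geqslant 2$ and $h \geqslant D+1$. By Proposition~\ref{prop:super} and the hypothesis on generators, $\delta(n)$ is the maximum of $\sum\delta(n_i)$ over all ways of writing $n$ as a sum of parts $n_i \in \{1,2,3\}$. Replacing $1+1$ by $2$, or $1+2$ by $3$, does not decrease this sum. There are two cases.

\textbf{Case 1: $2h \leqslant 3D$.}

Put $A = h-D$, so that $2 \leqslant 2A \leqslant D$. Then $1+h \leqslant 2D$, so we may also replace $1+3$ by $2+2$, and $3+3$ by $2+2+2$. Hence, for $n \geqslant 2$, the maximum is attained when all parts equal $2$, apart from a single part $3$ if $n$ is odd. Thus $\L$ is $(D,A)$-stacked. By Corollary~\ref{cor:stacked}, $A$ divides $D$, and we have (i).

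\textbf{Case 2: $2h > 3D$.}

Here we may replace $2+2+2$ by $3+3$. So the maximum is attained when the parts other than $3$ are one of: none, $1$, $2$, or $2+2$. This gives
$$\delta(3k) = kh, \qquad \delta(3k+2) = kh+D, \qquad \delta(3k+1) = kh+\max\{1, 2D-h\},$$
the last for $k \geqslant 1$. Therefore $\mu(1) = \max\{1,2D-h\}$, $\mu(-1) = D-h$ and $\mu(-2) = \mu(1)-h$. Theorem~\ref{thm:dual} with $n = 1$ now gives $D = 2\mu(1)$. If $\mu(1) = 2D-h$ then $2h = 3D$, which is excluded. So $\mu(1) = 1$, $D = 2$ and $h \geqslant 4$, and we have (ii).
\end{proof}

\section{Pure algebras of finite global dimension}\label{sec:finite}

In this section we construct pure algebras with a prescribed degree function. We start from an algebra with radical square zero whose arrows have the required degrees, and remove the unwanted generators of its resolutions one at a time by adding vertices. We fix $g \geqslant 2$ and a superadditive function $\delta\colon\{0,\dots,g\}\to\bN$ with $\delta(0) = 0$ and $\delta(1) = 1$.

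\begin{defin}
A \emph{layered algebra} is a finite-dimensional algebra $\Gamma$ with a complete set of orthogonal idempotents $e_u$, indexed by its vertices, and an integer height $\hgt(u)$ for each vertex, such that $e_u\Gamma e_u = Ke_u$ and, for $u \neq v$, we have $e_u\Gamma e_v = 0$ unless $\hgt(u) < \hgt(v)$. Write $\ell(u,v) = \hgt(v)-\hgt(u)$ and
$$T_n(u,v) = \Tor_n^\Gamma(S_u,S'_v),$$
where $S_u$ and $S'_v$ are the simple right and left modules at $u$ and $v$. We say that $\Gamma$ is \emph{bounded by $\delta$} if $T_n(u,v) \neq 0$ implies that $n \leqslant g$ and $\ell(u,v) \geqslant \delta(n)$.
\end{defin}

The dimension of $T_n(u,v)$ is the multiplicity of $e_v\Gamma$ in the $n$th term of the minimal resolution of $S_u$. It is also the multiplicity of $\Gamma e_u$ in the $n$th term of the minimal resolution of $S'_v$.

\begin{prop}\label{prop:move}
Let $\Gamma$ be a layered algebra which is bounded by $\delta$. Let $T_j(u,v) \neq 0$ with $j \geqslant 1$, and put $m = \ell(u,v)$. Assume that
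\begin{enumerate}[(a)]
\item $T_n(u,x) = 0$ whenever $n < j$ and $\ell(u,x) \neq \delta(n)$, and
\item $\delta(a)+\delta(b) \leqslant m$ for all $a,b \geqslant 1$ with $a+b = j+1$.
\end{enumerate}
Then there is a layered algebra $\Gamma'$, bounded by $\delta$, which has $j$ further vertices with heights strictly between $\hgt(u)$ and $\hgt(v)$, and has the following properties. The dimension of $T_j(u,v)$ is one less for $\Gamma'$ than for $\Gamma$. For every other triple $(n,x,y)$ with $n > j$ or $\ell(x,y) \geqslant m$, the dimension of $T_n(x,y)$ is unchanged, where we count it as $0$ for $\Gamma$ if $x$ or $y$ is a new vertex.
\end{prop}

\begin{proof}
We may assume that $\hgt(u) = 0$. Note that $m > \delta(j)$, by (b). Let $P_\bullet$ be the minimal resolution of $S_u$. By (a), for $n < j$ the module $P_n$ is generated at vertices of height $\delta(n)$. Choose $\xi \in P_{j-1}e_v$ which is a minimal generator of $\Omega^jS_u$. With $P_n^* = \Hom_\Gamma(P_n,\Gamma)$, evaluation at $\xi$ gives a complex of left modules
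\begin{equation}\label{eq:dualcx}
P_0^* \to P_1^* \to \cdots \to P_{j-1}^* \to \rad\Gamma e_v.
\end{equation}

We first add sinks $q_0, \dots, q_{j-1}$, with $\hgt(q_i) = \delta(i+1)$. Each is added by a one-point coextension, so it is enough to give the radical $R_i$ of the new projective left module $Q_i$. This does not alter the minimal resolution of any left module supported on the earlier vertices. Put $R_0 = C_0 = P_0^*$. For $1 \leqslant i < j$, put $C_i = P_i^*\oplus Q_{i-1}$, and let $\partial_i\colon C_{i-1} \to C_i$ have as its components the composites
$$C_{i-1} \to P_{i-1}^* \to P_i^* \qquad\mbox{ and }\qquad C_{i-1} \to R_{i-1} \subseteq Q_{i-1}.$$
Let $R_i$ be the cokernel of $\partial_i$.

We have $\partial_i\partial_{i-1} = 0$, and the kernel of the second component of $\partial_i$ is exactly the image of $\partial_{i-1}$ (which is read as $0$ when $i = 1$). So $0 \to C_0 \to \cdots \to C_i \to R_i \to 0$ is exact. It is a minimal resolution, as $C_s$ is generated at height $\delta(s)$. Hence $T_n(x,q_i) \neq 0$ implies that $n \leqslant i+1$ and $\hgt(x) = \delta(i+1-n)$. In that case
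$$\delta(n) \leqslant \ell(x,q_i) \leqslant \delta(j) < m$$
by superadditivity. Moreover $T_{i+1}(x,q_i)$ is one-dimensional for $x = u$ and is zero otherwise. Let $\Gamma''$ be the resulting algebra, and write $q = q_{j-1}$ and $R = R_{j-1}$.

The projections $C_i \to P_i^*$ form a map of complexes, so \eqref{eq:dualcx} induces a homomorphism $\varphi\colon R \to \rad\Gamma e_v$. We claim that the map
\begin{equation}\label{eq:inj}
T_j(u,q) = \Tor_{j-1}(S_u,R) \longrightarrow \Tor_{j-1}(S_u,\rad\Gamma e_v) = T_j(u,v)
\end{equation}
induced by $\varphi$ is injective. As $C_0 = P_0^*$, it is enough to prove the corresponding statement with the complex $P_0^* \to \cdots \to P_{j-1}^*$ in place of the resolution of $R$. In the tensor product of $P_\bullet$ with this complex, the identity maps $1 \in P_n\otimes_\Gamma P_n^*$ for $0 \leqslant n < j$, with suitable signs, add up to a cycle. Its image in $S_u\otimes_\Gamma P_0^*$ is a generator, and its image in $P_{j-1}\otimes_\Gamma\rad\Gamma e_v$ is $\pm\xi$. The homology class of $\xi$ is non-zero because $\xi$ is a minimal generator. This proves the claim.

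We now add an arrow $\eta\colon q \to v$. Let $\Gamma' = \Gamma''\oplus\eta\,e_v\Gamma''$, with $e_q\eta = \eta$ and $r\eta = \varphi(r)$ for $r \in R$. The multiplication is associative because $\varphi$ is a homomorphism of left modules and $e_vR = 0$. The algebra $\Gamma'$ is layered, since $\hgt(q) < \hgt(v)$. As a right $\Gamma''$-module it is projective, and the functor $\Gamma'\otimes_{\Gamma''}-$ fixes every left module which is zero at $v$. So the spaces $T_n(x,y)$ with $y \neq v$ are the same for $\Gamma'$ and $\Gamma''$.

Finally, $\rad\Gamma'e_v$ is the pushout of $\varphi$ and the inclusion $R \subseteq Q_{j-1}$. So there is an exact sequence $0 \to \rad\Gamma e_v \to \rad\Gamma'e_v \to S'_q \to 0$. Writing $T'$ for the spaces of $\Gamma'$, we obtain a long exact sequence
$$T_n(x,q) \to T_n(x,v) \to T'_n(x,v) \to T_{n-1}(x,q) \to T_{n-1}(x,v) \qquad (n \geqslant 1),$$
in which the first map is induced by $\varphi$. For $x = u$, the injectivity of \eqref{eq:inj} shows that the dimension of $T_j(u,v)$ drops by one and that nothing else changes. For $x \neq u$, a change can occur only if $n \leqslant j$ and $\hgt(x) > 0$, and then $\ell(x,v) < m$. An increase can occur only if $T_{n-1}(x,q) \neq 0$. In that case $\ell(x,v) = m-\delta(j+1-n) \geqslant \delta(n)$ by (b). So $\Gamma'$ is bounded by $\delta$.
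\end{proof}

\begin{thm}\label{thm:real}
Let $g \geqslant 2$ and let $\delta\colon\{0,\dots,g\}\to\bN$ satisfy $\delta(0) = 0$, $\delta(1) = 1$ and
$$\delta(a)+\delta(b) \leqslant \min\{\delta(a+b),\ \delta(a+b-1)+1\}$$
for all $a,b \geqslant 1$ with $a+b \leqslant g$. Then, over any field, there is a finite-dimensional pure algebra of global dimension $g$ with degree function $\delta$.
\end{thm}

\begin{proof}
Let $\Gamma$ be the algebra with quiver $0 \to 1 \to \cdots \to g$ and radical square zero, with $\hgt(i) = \delta(i)$. Its non-zero spaces $T_n(x,y)$ are the $T_n(i,i+n)$, so it is bounded by $\delta$. The only non-zero space with $n = g$ has $\ell = \delta(g)$.

For $1 \leqslant m \leqslant \delta(g)$, let $\beta_m$ be the sum of the dimensions of the spaces $T_n(x,y)$ with $\ell(x,y) = m > \delta(n)$. Suppose that some $\beta_m$ is non-zero. Choose $T_j(u,v) \neq 0$ with $\ell(u,v) > \delta(j)$ and with $j$ as small as possible. Then $1 \leqslant j < g$, and condition (a) of Proposition~\ref{prop:move} holds. Condition (b) holds because $\delta(a)+\delta(b) \leqslant \delta(j)+1$ whenever $a+b = j+1$. Replace $\Gamma$ by the algebra $\Gamma'$ of that proposition. The heights stay between $0$ and $\delta(g)$, the spaces $T_g(x,y)$ are unchanged, and the sequence $(\beta_{\delta(g)}, \dots, \beta_1)$ decreases in the lexicographic order.

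After finitely many steps we reach a layered algebra of global dimension $g$ in which $T_n(x,y) \neq 0$ implies $\ell(x,y) = \delta(n)$. Taking $n = 1$, every arrow raises the height by one, so the grading by $\ell$ is the length grading. This algebra is pure with degree function $\delta$.
\end{proof}

Every degree function is superadditive by Proposition~\ref{prop:super}. The next result shows that the converse holds up to a shift of the index.

\begin{cor}\label{cor:shift}
Let $g \geqslant 2$ and let $\sigma\colon\{0,\dots,g-1\}\to\bN$ be superadditive with $\sigma(0) = 0$ and $\sigma(1) \geqslant 1$. Then there is a finite-dimensional pure algebra of global dimension $g$ with $\delta(n) = \sigma(n-1)+1$ for $1 \leqslant n \leqslant g$. In particular, every finite sequence of positive integers is the sequence of degrees of the last differentials for some finite-dimensional pure algebra.
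\end{cor}

\begin{proof}
We have $\delta(a)+\delta(b) \leqslant \sigma(a+b-2)+2 = \delta(a+b-1)+1 \leqslant \delta(a+b)$, so Theorem~\ref{thm:real} applies. Given positive integers $b_1, \dots, b_r$, define $\sigma$ on $\{0,\dots,2r\}$ by $\sigma(i) = i$ and $\sigma(r+i) = r+b_1+\cdots+b_i$ for $0 \leqslant i \leqslant r$. This is superadditive, since it is strictly increasing and in any sum $a+b \leqslant 2r$ one of the terms is at most $r$.
\end{proof}

\begin{example}
For $D \geqslant 3$, the function with values $0, 1, D, 2D-1, 2D$ satisfies the hypotheses of Theorem~\ref{thm:real}. So there is a $(D,D-1)$-stacked algebra of global dimension $4$. By \cite[Proposition 3.3]{GS2} it cannot be monomial, since $D-1$ does not divide $D$. On the other hand, superadditivity alone is not sufficient. The function of a $(5,2)$-stacked algebra is superadditive, but by Corollary~\ref{cor:stacked} no such algebra has global dimension greater than $7$.
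\end{example}

Several questions are left open. Which periods allowed by Corollary~\ref{cor:pal} actually occur? In particular, for a $\delta$-Koszul algebra of infinite global dimension, is $\mu/\mu(1)$ always the degree function of a finite-dimensional self-injective algebra, as it is for the algebras of Theorem~\ref{thm:three} and Example~\ref{ex:square}? If the Ext algebra is not required to be finitely generated, does every periodic sequence of positive integers occur as the eventual degrees of the differentials for a finite-dimensional pure algebra? Finally, in finite global dimension, it remains to decide which functions between the necessary condition of Proposition~\ref{prop:super} and the sufficient condition of Theorem~\ref{thm:real} are degree functions.

\end{document}
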